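\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{sink}{Sink Lemma}
\newtheorem*{weighting}{Weighting Lemma}
\newtheorem*{factorization}{Factorization Lemma}
\newtheorem*{question}{Question}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Degree Choosability with Arbitrary Deficiencies}
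\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected graph has an Alon--Tarsi orientation with all indegrees positive
exactly when it is not a Gallai tree. Cranston and Rabern determined when, in
addition, one given vertex can have indegree at least 2. We treat the general
problem, in which each vertex $v$ needs indegree at least $h(v)+1$. For every
graph and every $h$, we give a necessary and sufficient condition in terms of
explicit polynomials, with one variable for each vertex where $h$ is positive.
When the number of such vertices is bounded, the condition can be tested in
polynomial time. The corresponding list coloring problem is coNP-hard already
for two vertices.

For one vertex with any label, we get exact formulas for Alon--Tarsi
orientations, paintability, and choosability. The last two always agree, and the
first can differ from them by any amount. For each $k\ge2$, we also list all
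$(k+1)$-connected exceptions whose labels sum to $k$. It follows that a
finiteness question of Cranston and Rabern has a negative answer, even for
$k$-connected graphs, and a positive answer for noncomplete $(k+1)$-connected
graphs.
\end{abstract}

\section{Introduction}

Many coloring proofs remove a subgraph, color what is left, and then extend the
coloring. The last step is a list coloring problem in which list sizes are close
to degrees. The basic tool for it is the following strengthening of Brooks'
theorem, due to Borodin~\cite{Borodin} and Erd\H{o}s, Rubin, and
Taylor~\cite{ERT}. A connected graph is a \emph{Gallai tree} if all its blocks
are cliques or odd cycles. Each such block $B$ is regular, and we write $r_B$ for
its degree. We regard $K_1$ as a Gallai tree with no blocks.

\begin{thmA}
Let $G$ be connected, with lists satisfying $|L(v)|\ge d(v)$. There is no proper
coloring from $L$ if and only if $G$ is a Gallai tree and its blocks can be given
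sets $L_B$, with $|L_B|=r_B$, so that each $L(v)$ is the disjoint union of the
sets $L_B$ with $v\in B$.
\end{thmA}

For an orientation of $G$, let $EE$ and $EO$ count the sets of edges, of even and
of odd size, in which every vertex has equal indegree and outdegree. The
orientation is \emph{Alon--Tarsi} if $EE\ne EO$. We call $G$ \emph{$f$-AT} if some
Alon--Tarsi orientation has $d^+(v)<f(v)$ for all $v$, and \emph{$f$-choosable} if
it can be colored from all lists with $|L(v)|=f(v)$. The online version,
\emph{$f$-paintable}, is defined in Section~\ref{sec:paint}. The next theorem
combines results of Alon and Tarsi~\cite{AT} and Schauz~\cite{Schauz09,Schauz10}.
The one after it is due to Hladk\'y, Kr\'al', and Schauz~\cite{HKS}.

\begin{thmB}
Every $f$-AT graph is $f$-paintable, and every $f$-paintable graph is
$f$-choosable.
\end{thmB}

\begin{thmC}
The connected graphs $G$ that are not $d_G$-AT are exactly the Gallai trees.
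\end{thmC}

Following Cranston and Rabern~\cite{CR}, we study \emph{pairs} $(G,h)$, where
$h\colon V(G)\to\IN$. A pair is \emph{AT} (or paintable, or choosable) if $G$ is
$f$-AT (or $f$-paintable, or $f$-choosable) for $f=d_G-h$. Cranston and Rabern
characterized the pairs that are not AT when one vertex has label 1 and all
others have label 0, and showed that the three notions then agree. The heart of
their result is this.

\begin{thmD}
Let $G$ be 2-connected and not complete. Suppose $d(x)\ge3$, $h(x)=1$, and $h$ is
0 elsewhere. The pair $(G,h)$ is not AT if and only if either $G$ is the Moser
spindle and $d(x)=4$, or $G$ arises from $K_4$ by replacing the three edges at $x$
with paths whose lengths have the same parity.
\end{thmD}

They reported more than 50 small exceptions when two vertices have label 1. They
also asked whether, when $k$ vertices have label 1, only finitely many exceptions
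are 2-connected and \emph{unstretched}, that is, have no induced 4-vertex path
whose inner vertices have degree 2.

In this paper we drop every restriction on $h$. Let $X$ be the set of vertices
with positive labels, and take a variable $t_x$ for each $x\in X$. Let $T$ be a
component of $G-X$ that is a Gallai tree, and let $N_T(x)=N(x)\cap V(T)$. A
\emph{weighting} is a map $w\colon V(T)\to\IZ$, and $w(S)$ denotes its sum over
$S$. It is \emph{admissible} if $w(B)\ge0$ for every block $B$ of $T$. Define
\[
\|w\|=\sum_{v\in V(T)}w(v)d_T(v)
\qquad\text{and}\qquad
H_w=\prod_{x\in X}(1-t_xz)^{-w(N_T(x))}=\sum_{j\ge0}H_{w,j}z^j .
\]
Let $J_T$ be the ideal of $\IQ[t_x:x\in X]$ generated by all $H_{w,j}$ with $w$
admissible and $j>\|w\|$. For example, if $X=\{x\}$ and $x$ is joined to $T=K_n$,
then $J_T=(t_x^n)$.

\begin{mainthm}
Let $G$ be a graph and $X\subseteq V(G)$. Suppose $f(x)\ge1$ for $x\in X$ and
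$f(v)=d(v)$ for $v\notin X$. Then $G$ is not $f$-AT if and only if
\begin{equation}\label{eq:main}
\prod_{xy\in E(G[X])}(t_x-t_y)\cdot\prod_T J_T\ \subseteq\
\bigl(t_x^{f(x)}:x\in X\bigr),
\end{equation}
where $T$ ranges over the components of $G-X$ that are Gallai trees.
\end{mainthm}

Only $|T|$ weightings are needed for each $T$, and for fixed $|X|$ we can test
\eqref{eq:main} in polynomial time. The criterion is algebraic, and in general we
do not turn it into a list of graphs. No easily checked list should be expected,
since the problem is NP-hard when $|X|$ is unbounded
(Corollary~\ref{cor:algorithm}). In two natural settings, however, the answer is
entirely combinatorial.

The first setting is one vertex $x$ with any label. A set $N$ of vertices of a
Gallai tree is \emph{balanced} if $\one_N=\sum_Bc_B\one_B$ for some integers
$c_B$, one for each block. These \emph{coefficients} are unique. The set is
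\emph{alternating} if it is balanced and $\sum_{B\ni v}\max(c_B,0)\le1$ for every
vertex $v$. For a component $T$ of $G-x$, let
\[
m(T)=\begin{cases}
0&\text{if $T$ is not a Gallai tree,}\\
1&\text{if $T$ is a Gallai tree and $N_T(x)$ is not balanced,}\\
\min\{r_B+1: c_B>0\text{ or }c_B<-r_B\}&\text{otherwise.}
\end{cases}
\]
Let $m^*(T)=1$ if $T$ is a Gallai tree and $N_T(x)$ is not alternating, and let
$m^*(T)=m(T)$ otherwise.

\begin{thm}\label{thm:one}
Let $G$ be connected, let $x\in V(G)$, and let $f(v)=d(v)$ for all $v\ne x$. With
sums taken over the components of $G-x$,
\begin{enumerate}
\item[(1)] $G$ is $f$-AT if and only if $f(x)>\sum_T m(T)$; and
\item[(2)] $G$ is $f$-choosable if and only if it is $f$-paintable, if and only if
$f(x)>\sum_T m^*(T)$.
\end{enumerate}
\end{thm}

The characterization in \cite{CR} is the case $f(x)=d(x)-1$. For larger labels,
the three notions no longer agree. Attach two copies of $K_n$, with $n\ge 2$, at
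each vertex of a triangle, and join $x$ to every vertex outside the triangle. The
triangle has coefficient $-2$ and the other blocks have coefficient 1, so $m=n$
and $m^*=1$. This 2-connected graph is paintable with $f(x)=2$, but it is not AT
with $f(x)=n$.

For the second setting, note that Theorem~C concerns connected graphs with label
sum 0, and Theorem~D concerns 2-connected graphs with label sum 1. We continue
this sequence for all $k$. The \emph{net} is a triangle with a pendant edge at
each vertex.

\begin{thm}\label{thm:conn}
Let $k\ge2$, let $G$ be $(k+1)$-connected and not complete, and let
$\sum_vh(v)=k$. Then $(G,h)$ is AT unless
\begin{enumerate}
\item[(1)] $G-x$ is complete, $d(x)=k+1$, and $h(x)=k$; or
\item[(2)] $G=K_{k+3}-xy$, and $h(x)$ and $h(y)$ are positive with sum $k$; or
\item[(3)] $k=2$, $G$ is the join of $C_5$ with a vertex $x$, and $h(x)=2$; or
\item[(4)] $k=2$, $G$ arises from the net by joining its three leaves to both ends
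of a new edge $xy$, and $h(x)=h(y)=1$.
\end{enumerate}
\end{thm}

So when all labels are 0 or 1, there are two exceptions for $k=2$ and none for
$k\ge3$.

Problems of this kind go back to Gallai~\cite{Gallai}, who introduced Gallai trees
to study color-critical graphs, and who described the $k$-critical graphs with
only one vertex of degree more than $k-1$. The choosability part of
Theorem~\ref{thm:one} is a list analogue of that description. Kostochka and
Stiebitz~\cite{KS} gave sufficient conditions for extending list colorings into
Gallai trees, and Kierstead and Rabern~\cite{KR} did so for Alon--Tarsi
orientations. Their aim was to bound the density of critical graphs; see
\cite{Bradshaw} for recent progress. Aboulker, Brettell, Havet, Marx, and
Trotignon~\cite{ABHMT} used Theorem~A to decide $k$-colorability when few vertices
have degree more than $k$. Other Brooks-type results built on Theorem~A appear in
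\cite{BB,Casselgren}. Our main new tool, the Factorization Lemma, is a version of
the whole of Theorem~A, including its description of the lists, for the graph
polynomial.

We end the introduction by checking that Theorem~\ref{thm:conn} is sharp. The
second statement below answers the question of Cranston and Rabern negatively.

\begin{prop}\label{prop:sharp}
No pair listed in Theorem~\ref{thm:conn} is choosable. Also, for each $k\ge2$,
infinitely many noncomplete $k$-connected graphs with minimum degree at least 3
are not choosable when $k$ suitable vertices get label 1 and the rest get label 0.
\end{prop}
\begin{proof}
In (1), give all vertices of $G-x$ the same $|G|-2$ colors, and give one new color
to $x$ and its neighbors. In (2), give $x$ and $y$ disjoint lists. Their union has
size $k+2$; give it to each of the other $k+1$ vertices. After $x$ and $y$ are
colored, this clique has only $k$ colors left. In (3) and (4), $f$ is identically
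3 and $G$ is not 3-colorable. (In (4), the three leaves get the same color, which
is then unavailable on the triangle.)

For $k=2$, let $K_4$ and $K_n$ share an edge, where $n\ge4$, and label the other
two vertices of the $K_4$. Give two colors to all vertices of the $K_4$, and $n-1$
other colors to all vertices of the $K_n$. The labeled vertices use up the first
two colors, so the $K_n$ cannot be colored. For $k\ge3$, join $K_k$ to $K_n$ by a
matching of size $k$, where $n>k$. Label the vertices of the $K_k$, and give them
the same $k-1$ colors.
\end{proof}

\section{Polynomials, sinks, and weightings}

The \emph{graph polynomial} is $P_G=\prod_{uv\in E(G)}(z_u-z_v)$; its sign will
not matter. Each monomial in its expansion has the form $\prod_vz_v^{d^+(v)}$ for
some orientation, and Alon and Tarsi~\cite{AT} showed that for every orientation
this monomial has coefficient $\pm(EE-EO)$. So $G$ is $f$-AT exactly when $P_G$
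has a nonzero term in which each $z_v$ has exponent less than $f(v)$.

Let $\pi_v$ be the operator that deletes all terms not containing $z_v$, and let
$\pi_T=\prod_{v\in V(T)}\pi_v$. Reversing an orientation preserves $EE$ and $EO$.
Hence Theorem~C says that, for connected $T$,
\begin{equation}\label{eq:HKS}
\pi_T(P_T)=0\quad\text{if and only if $T$ is a Gallai tree.}
\end{equation}

The next observation is a variant of the Subgraph Lemma of \cite{CR}. In a pair
such as $(G-x,h)$, we restrict $h$ and take degrees in the subgraph.

\begin{sink}
If $(G-x,h)$ is AT and $d_G(x)>h(x)$, then $(G,h)$ is AT.
\end{sink}
\begin{proof}
A pair is AT when some Alon--Tarsi orientation has $d^-(v)>h(v)$ for all $v$. Take
one for $G-x$ and add $x$ as a sink. This changes neither $EE$ nor $EO$.
\end{proof}

If we root a Gallai tree $T$ at a vertex $a$, then each block has a unique vertex
nearest to $a$, which we call its \emph{top}. Every vertex except $a$ is a non-top
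vertex of exactly one block. A weighting is \emph{null} if it sums to 0 on every
block. A \emph{basic set} of weightings consists of a $\IZ$-basis for the null
weightings and, for each block $B$, a weighting $w_B$ that sums to 1 on $B$ and to
0 on every other block. Since $d_T(v)=\sum_{B\ni v}r_B$, we have
$\|w\|=\sum_Bw(B)r_B$. In particular, $\|w_B\|=r_B$, and $\|w\|=0$ when $w$ is
null.

\begin{weighting}
Let $T$ be a Gallai tree.
\begin{enumerate}
\item[(1)] $T$ has a basic set, and one can be found in polynomial time.
\item[(2)] For each vertex $a$, some null weighting has $w(a)=1$.
\item[(3)] A set $N$ is balanced if and only if $w(N)=0$ for every null weighting
$w$. In that case $c_B=w_B(N)$.
\end{enumerate}
\end{weighting}
\begin{proof}
Root $T$ at $a$ and choose a non-top vertex $v_B$ in each block $B$. Prescribe any
integers for the sums $w(B)$ and for the values of $w$ at the unchosen vertices,
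which include $a$. If we visit the blocks by increasing distance from $a$, then on
reaching $B$ the only unknown value in it is $w(v_B)$. So exactly one weighting
has the prescribed values. Setting one prescribed value to 1 and the others to 0,
in all possible ways, proves (1) and (2).

If $\one_N=\sum c_B\one_B$, then $w(N)=\sum c_Bw(B)$ for all $w$. This gives one
direction of (3), and the formula for $c_B$. For the converse, note that
$\one_v-\sum_{B\ni v}w_B$ is null for each vertex $v$. Since it sums to 0 on $N$,
we get $\one_N(v)=\sum_{B\ni v}w_B(N)$.
\end{proof}

\section{Gallai trees and a Factorization Lemma}

Let $R$ be a commutative $\IQ$-algebra with a nilpotent ideal $\mm$ such that
$R/\mm=\IQ$. Let $U$ be the set of polynomials in $R[z]$ with constant term 1 and
all other coefficients in $\mm$. Since $\mm$ is nilpotent, $U$ is a group under
multiplication. Given a graph $T$, a family $(g_v)_{v\in V(T)}$ of elements of $U$
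is \emph{bad} if
\[
\pi_T\Bigl(P_T\prod_{v}g_v(z_v)\Bigr)=0.
\]

\begin{factorization}
A family $(g_v)$ on a Gallai tree is bad if and only if the blocks can be given
polynomials $\lambda_B\in U$, with $\deg\lambda_B\le r_B$, so that
$g_v^{-1}=\prod_{B\ni v}\lambda_B$ for every vertex $v$.
\end{factorization}

To see the analogy with Theorem~A, encode a set $L$ of colors as
$\prod_{\alpha\in L}(1-\alpha z)$. Sizes become degrees, and disjoint unions
become products. We prove the lemma first for a single block. Write
$\epsilon_v=1-g_v^{-1}=\sum_{j\ge1}\epsilon_{v,j}z^j$. Note that
$\pi_v(g_v)=g_v\epsilon_v$, while $\pi_v(z_v^ig_v)=z_v^ig_v$ for $i\ge1$. Since
each $g_v$ is a unit, the family is bad if and only if $\Phi=0$, where
\begin{equation}\label{eq:Phi}
\Phi=\sum_{S\subseteq V(T)}Q_S\prod_{v\in S}\epsilon_v(z_v)
\end{equation}
and $Q_S$ is the sum of the terms of $P_T$ that omit exactly the variables indexed
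by $S$. In words, $\Phi$ arises from $P_T$ by replacing each $z_v^0$ with
$\epsilon_v(z_v)$.

\begin{lem}\label{lem:clique}
For $n\ge2$, a family on $K_n$ is bad if and only if all $\epsilon_v$ are equal
and have degree at most $n-1$.
\end{lem}
\begin{proof}
Here $P_T$ is a Vandermonde determinant. So, up to sign, $\Phi$ is the determinant
whose row $v$ is $(\epsilon_v(z_v),z_v,\ldots,z_v^{n-1})$. Each monomial in its
expansion has exponents $1,\ldots,n-1$ and one further exponent $j\ge1$. If
$j\ge n$ and it occurs on $z_v$, then the coefficient is $\pm\epsilon_{v,j}$. If
$j<n$, then it occurs on two variables $z_u$ and $z_v$. Exactly two permutations
contribute, and they differ by a transposition, so the coefficient is
$\pm(\epsilon_{u,j}-\epsilon_{v,j})$. All choices of $u$, $v$, and $j$ occur.
\end{proof}

For cycles we use transfer matrices, a device also applied to graph polynomials
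in \cite{LSPG}.

\begin{lem}\label{lem:cycle}
A family on an odd cycle is bad if and only if all $\epsilon_v$ are equal and have
degree at most 2.
\end{lem}
\begin{proof}
Number the vertices $1,\ldots,n$ around the cycle, with indices modulo $n$, and
take $P_T=\prod_i(z_{i+1}-z_i)$. This is the trace of the product of the rank one
matrices $\binom{z_i}{1}(1,\,-z_i)$. Hence
\[
\Phi=\tr\prod_{i=1}^n
\begin{pmatrix}z_i&-z_i^2\\ \epsilon_i(z_i)&-z_i\end{pmatrix}.
\]
Suppose every $\epsilon_i$ equals $az+bz^2$. The $i$th matrix is then
$Az_i+Cz_i^2$, where
\[
A=\begin{pmatrix}1&0\\a&-1\end{pmatrix}\qquad\text{and}\qquad
C=\begin{pmatrix}0&-1\\b&0\end{pmatrix}.
\]
The matrices $A^2$, $C^2$, and $AC+CA$ are scalar. So every product of an odd
number of factors from $\{A,C\}$ is a linear combination of $A$ and $C$, and has
trace 0. Thus $\Phi=0$.

Conversely, suppose $\Phi=0$. Let $\epsilon=\epsilon_{1,1}z+\epsilon_{1,2}z^2$,
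and write $\delta_i=\epsilon_i-\epsilon=\sum_{\ell\ge1}\delta_{i,\ell}z^\ell$. Let
$\ia\subseteq\mm$ be the ideal generated by all $\delta_{i,\ell}$. We must show
that $\ia=0$. Work modulo $\mm\ia$. For $|S|\ge2$, replacing each $\epsilon_i$
with $\epsilon$ does not change the term indexed by $S$ in \eqref{eq:Phi}. Making
this replacement in all terms gives 0, by the previous paragraph. Therefore
$\sum_i\delta_i(z_i)Q_{\{i\}}\equiv0$.

A term of $P_T$ that omits only $z_i$ contains exactly one squared variable $z_j$,
and $i$ and $j$ determine the choice made in each factor. If $i=j+s$ with
$1\le s\le n-1$, then the sign of the term is $\sigma_{ij}=(-1)^s$. Since $n$ is
odd, $\sigma_{ji}=-\sigma_{ij}$. Dividing by $z_1\cdots z_n$, we get
\[
\sum_{i\ne j}\ \sum_{\ell\ge1}\sigma_{ij}\,\delta_{i,\ell}\,z_i^{\ell-1}z_j\equiv0.
\]
For $\ell\ge3$, the coefficient of $z_i^{\ell-1}z_j$ gives
$\delta_{i,\ell}\equiv0$. The coefficient of $z_iz_j$ gives
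$\delta_{i,2}\equiv\delta_{j,2}$. The coefficient of $z_j$ is
$\sum_{s=1}^{n-1}(-1)^s\delta_{j+s,1}$, and adding to it the coefficient of
$z_{j+1}$ gives $\delta_{j,1}\equiv\delta_{j+1,1}$. Since
$\delta_{1,1}=\delta_{1,2}=0$, every $\delta_{i,\ell}$ lies in $\mm\ia$. So
$\ia=\mm\ia$, and $\ia=0$ because $\mm$ is nilpotent.
\end{proof}

Next we pass through a cutvertex.

\begin{lem}\label{lem:cut}
Let $T$ be the union of Gallai trees $T_1$ and $T_2$ that share exactly one vertex
$v$. A family $(g_u)$ is bad on $T$ if and only if $g_v=\gamma_1\gamma_2$ for some
$\gamma_1,\gamma_2\in U$ such that, for each $i$, restricting the family to $T_i$
and replacing $g_v$ with $\gamma_i$ gives a bad family on $T_i$.
\end{lem}
\begin{proof}
Let $F_i=\pi_{T_i-v}\bigl(P_{T_i}\prod_{u\in V(T_i-v)}g_u(z_u)\bigr)$. The family
is bad on $T$ exactly when $g_v(z_v)F_1F_2$ does not involve $z_v$. The modified
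family is bad on $T_i$ exactly when $\gamma_i(z_v)F_i$ does not involve $z_v$.
This proves the ``if'' direction.

Now suppose the family is bad on $T$. View $F_i$ as a polynomial in the variables
of $T_i-v$, and let $\mathcal C_i\subseteq R[z_v]$ be its set of coefficients.
These two sets of variables are disjoint, so
\begin{equation}\label{eq:const}
g_v\phi_1\phi_2\in R\qquad\text{for all $\phi_1\in\mathcal C_1$ and
$\phi_2\in\mathcal C_2$.}
\end{equation}
Modulo $\mm$, the polynomial $F_i$ is $\pi_{T_i-v}(P_{T_i})$. This is nonzero,
since $T_i$ has an acyclic orientation whose only sink is $v$. It does not involve
$z_v$, by \eqref{eq:HKS}. So some member of $\mathcal C_i$ is congruent to a
nonzero constant, and hence is a unit of $R$ times some $\psi_i\in U$. By
\eqref{eq:const}, we have $g_v\psi_1\psi_2\in R\cap U=\{1\}$. Let
$\gamma_i=\psi_i^{-1}$, so that $g_v=\gamma_1\gamma_2$. For each
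$\phi\in\mathcal C_1$, \eqref{eq:const} gives $\gamma_1\phi=g_v\phi\psi_2\in R$.
Thus $\gamma_1F_1$ does not involve $z_v$, and by symmetry neither does
$\gamma_2F_2$.
\end{proof}

\begin{proof}[Proof of the Factorization Lemma]
On $K_1$, both conditions say that $g_v=1$. For one block, use
Lemma~\ref{lem:clique} or Lemma~\ref{lem:cycle}. For more blocks, use
Lemma~\ref{lem:cut} and induction.
\end{proof}

From now on, $M$ denotes the ideal on the right side of \eqref{eq:main}. We prove
the Main Theorem with the following addition: \emph{the ideal $J_T+M$ is unchanged
if, in defining $J_T$, we use only the weightings in a basic set.}

\begin{proof}[Proof of the Main Theorem]
In $P_G$, write $t_x$ for $z_x$ when $x\in X$. For each $v\notin X$, replace $z_v$
with $1/z_v$ and multiply by $z_v^{d(v)}$. Exponents of $z_v$ less than $d(v)$
turn into positive exponents, and the exponent $d(v)$ turns into 0. Up to sign,
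the result is
\[
P_{G[X]}(t)\prod_T\Bigl(P_T\prod_{v\in V(T)}g_v(z_v)\Bigr),
\qquad\text{where }g_v=\prod_{x\in N(v)\cap X}(1-t_xz)
\]
and $T$ ranges over all components of $G-X$. Let $I_T\subseteq\IQ[t]$ be the ideal
generated by the coefficients of $\pi_T(P_T\prod_vg_v(z_v))$, viewed as a
polynomial in the $z_v$. Distinct components have disjoint sets of variables
$z_v$, and $M$ is generated by monomials. So $G$ is not $f$-AT if and only if
$P_{G[X]}\prod_TI_T\subseteq M$.

If $T$ is not a Gallai tree, then setting $t=0$ and using \eqref{eq:HKS} shows
that $I_T$ contains a polynomial with nonzero constant term. This is a unit modulo
$M$, so we can omit $T$ from the product.

It remains to show that $I_T+M=J_T+M$ when $T$ is a Gallai tree. Let $\ib$ be any
proper ideal containing $M$. Let $R=\IQ[t]/\ib$, and let $\mm$ be generated by the
$t_x$. Over $R$, we have $g_v\in U$ and $H_w=\prod_vg_v^{-w(v)}\in U$. We claim
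that the following are equivalent over $R$.
\begin{enumerate}
\item[(a)] The family $(g_v)$ is bad on $T$.
\item[(b)] $\deg H_w\le\|w\|$ for every admissible $w$.
\item[(c)] $\deg H_w\le\|w\|$ for every $w$ in a given basic set.
\end{enumerate}
If (a) holds, then the Factorization Lemma gives $H_w=\prod_B\lambda_B^{w(B)}$.
For admissible $w$, this has degree at most $\sum_Bw(B)r_B=\|w\|$, so (b) holds.
Clearly (b) implies (c). If (c) holds, then $H_w=1$ for every null $w$, and
$\lambda_B=H_{w_B}$ has degree at most $r_B$. Since $\one_v-\sum_{B\ni v}w_B$ is
null, we get $g_v^{-1}=\prod_{B\ni v}\lambda_B$. Now (a) holds by the
Factorization Lemma.

Condition (a) says that $I_T\subseteq\ib$, and (b) says that $J_T\subseteq\ib$. So
$I_T+M$ and $J_T+M$ lie in the same proper ideals, and hence are equal. In the
same way, (c) gives the statement about basic sets.
\end{proof}

\begin{cor}\label{cor:algorithm}
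If $G$ has $n$ vertices, and at most $k\ge1$ of them have positive labels, then we
can decide whether $(G,h)$ is AT in time $n^{O(k)}$. The problem is NP-hard when
$k$ is unbounded, and is W[1]-hard with parameter $k$.
\end{cor}
\begin{proof}
We may assume that $f=d-h$ is positive on $X$. The algebra $\IQ[t]/M$ has
dimension at most $n^k$. In it, $J_T$ is generated by the $H_{w,j}$ with $w$ in a
basic set and $\|w\|<j\le kn$. Start with the products of $P_{G[X]}$ with all
monomials. For each $T$ in turn, multiply the current elements by these generators
in all ways, and keep a maximal linearly independent set of the products. Each
element kept is a product of at most $n+2$ explicit polynomials, so its
coefficients have polynomially many bits. The pair is AT exactly when a nonzero
element remains.

For hardness, we ask whether items of sizes $a_1,\ldots,a_\ell$, given in unary,
fit in $k$ bins of capacity $b$. This problem is NP-hard~\cite{GJ}, and W[1]-hard
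with parameter $k$~\cite{JKMS}. We may assume that $k\ge2$, that each $a_j\ge2$,
and that $\sum a_j>b$. Let $X=\{x_1,\ldots,x_k\}$ be independent, with
$f(x_i)=b+1$. Form $T_j$ from $K_k$ by attaching a block $K_{a_j}$ at each vertex,
and join $x_i$ to all of the $i$th attached block. A basic set gives
$J_{T_j}=(t_{x_1}^{a_j},\ldots,t_{x_k}^{a_j})$ modulo $M$. So \eqref{eq:main}
fails exactly when the items fit.
\end{proof}

\section{When $h$ is positive for one vertex}

The coefficient of $(tz)^j$ in $(1-tz)^{-c}$ is $c(c+1)\cdots(c+j-1)/j!$. It is
nonzero exactly when $c>0$ or $j\le-c$. With one variable, this is all we need.

\begin{proof}[Proof of Theorem~\ref{thm:one}(1)]
We may assume $f(x)\ge1$. Let $X=\{x\}$ and $t=t_x$. By the Main Theorem, it
suffices to show that $J_T=(t^{m(T)})$ modulo $M$ whenever $T$ is a Gallai tree.
Each $H_{w,j}$ is a constant times $t^j$, and each generator has $j\ge1$. If
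$N_T(x)$ is not balanced, then by the Weighting Lemma some null $w$ has
$H_{w,1}=w(N_T(x))\,t\ne0$. So $J_T=(t)$.

If $N_T(x)$ is balanced, then $H_w=1$ for null $w$, and $H_{w_B}=(1-tz)^{-c_B}$.
So $w_B$ contributes the ideal $(t^{r_B+1})$ when $c_B>0$ or $c_B<-r_B$, and
otherwise contributes nothing. Some $c_B$ is positive, since $N_T(x)\ne\emptyset$.
\end{proof}

In Theorem~D, no exception has $d(x)\ge5$. Here is the corresponding bound for
every label.

\begin{cor}
Let $G$ be 2-connected and not complete, with $h(x)=k$ and all other labels 0. If
$d(x)\ge2k+3$, then $(G,h)$ is AT. For every $k$, this can fail when $d(x)=2k+2$.
\end{cor}
\begin{proof}
Let $T=G-x$, and suppose $(G,h)$ is not AT. Now $m(T)\ge d(x)-k\ge k+3$, so $T$ is
a Gallai tree and $N(x)$ is balanced. If $T$ is one block, then $x$ is joined to
$T$, so $T$ is an odd cycle of length at least 5. But then $m(T)=3$, which forces
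$k=0$ and $d(x)=3$, a contradiction. So $T$ has at least two endblocks. Each
endblock $B$ has a noncutvertex adjacent to $x$. Hence $c_B=1$, and all of its at
least $r_B$ noncutvertices are adjacent to $x$. Thus
$d(x)\ge2(m(T)-1)\ge2(d(x)-k-1)$, again a contradiction.

For sharpness, join two copies of $K_{k+2}$ by an edge, and join $x$ to the other
$2k+2$ vertices. The coefficients are $1,-1,1$, so $m(T)=k+2=d(x)-k$.
\end{proof}

The same computation handles any independent set $X$ whose removal leaves a Gallai
tree.

\begin{cor}
In the Main Theorem, suppose that $X$ is independent, that $f\ge2$ on $X$, and that
$T=G-X$ is a Gallai tree. Then $G$ is not $f$-AT if and only if each $N(x)$ is
balanced, with coefficients $c_{B,x}$ say, and every block $B$ satisfies
\[
\sum_{x:\,c_{B,x}>0}(f(x)-1)+\sum_{x:\,c_{B,x}\le0}\min\{f(x)-1,-c_{B,x}\}\le r_B.
\]
\end{cor}
\begin{proof}
Condition \eqref{eq:main} reads $J_T\subseteq M$. For null $w$, the linear form
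$H_{w,1}=\sum_xw(N(x))t_x$ lies in $M$ only if it is 0, and then $H_w=1$. When all
$N(x)$ are balanced, the displayed sum is the largest $j$ with
$H_{w_B,j}\notin M$.
\end{proof}

\section{When $G$ is highly connected}

In this section we prove Theorem~\ref{thm:conn}. Let $\eta_j$ denote the sum of
all monomials of degree $j$ in the indicated variables. For a vertex $u$ of $T$,
the weighting $\one_u$ is admissible, so
\begin{equation}\label{eq:eta}
\eta_{d_T(u)+1}\bigl(t_x:x\in N(u)\cap X\bigr)\in J_T.
\end{equation}

Throughout the section, $k\ge2$, the graph $G$ is $(k+1)$-connected and not
complete, the labels sum to $k$, and $(G,h)$ is not AT. Let $X$ be the set of
vertices with positive labels, and let $T=G-X$. Since $|X|\le k$ and $|G|\ge k+3$,
the graph $T$ is connected and $|T|\ge3$. Each $x\in X$ has at least
$k+1-(|X|-1)\ge h(x)+1$ neighbors in $T$. So Theorem~C and the Sink Lemma imply
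that $T$ is a Gallai tree, and that $(G-x,h)$ is not AT for any $x\in X$.

\begin{lem}\label{lem:two}
If $|X|=2$, then (2) or (4) of Theorem~\ref{thm:conn} holds.
\end{lem}
\begin{proof}
Let $X=\{x,y\}$. Write $s,t$ for $t_x,t_y$, and $p,q$ for $f(x),f(y)$, so that
$M=(s^p,t^q)$. Note that $p\ge h(y)+1\ge2$ and $q\ge h(x)+1\ge2$. Let $Z$ be the
set of noncutvertices of $T$ that lie in endblocks; if $T$ is one block, then
$Z=V(T)$. Since $G$ is 3-connected, each of $x$ and $y$ has a neighbor in $Z$ in
every endblock. If $T$ has a cutvertex, then $G$ has a cutset of size 3, so $k=2$
and $h(x)=h(y)=1$.

Let $w$ be null, with $a=w(N_T(x))$ and $b=w(N_T(y))$. Then
$H_{w,1}=as+bt\in J_T$. If $xy\notin E(G)$, then \eqref{eq:main} gives $a=b=0$. If
$xy\in E(G)$, then it gives $as^2+(b-a)st-bt^2\in M$. So $a=b$, and both are 0
unless $p=q=2$.

Suppose that $xy\in E(G)$ and $p=q=2$. Both labels are then 1, and
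$|N_T(x)|=|N_T(y)|=2$. If $u$ and $u'$ are noncutvertices in the same block, then
$\one_u-\one_{u'}$ is null. So $\one_{N_T(x)}-\one_{N_T(y)}$ is constant on the
noncutvertices of each block. If $T$ is one block, then this constant is 0.
Otherwise $T$ has exactly two endblocks, each of $x$ and $y$ has exactly one
neighbor among the noncutvertices of each, and again the constants there are 0. In
both cases $N_T(x)=N_T(y)$. This is a cutset of size 2, a contradiction.

So $a=b=0$ for every null $w$. Thus $N_T(x)$ and $N_T(y)$ are balanced, and
therefore both contain $Z$. Let $r$ be the least degree of an endblock. By
\eqref{eq:eta}, we have $\eta_{r+1}(s,t)\in J_T$.

First suppose $xy\notin E(G)$. Now $\eta_{r+1}(s,t)\in M$, which means that
$p+q\le r+2$. If $T$ has a cutvertex, then $q\ge|Z|-1\ge2r-1$, so
$p+q\ge2+\max\{2,2r-1\}>r+2$. Hence $T$ is one block. Since $|T|\ge k+1$, we have
$p+q=2|T|-k\ge|T|+1\ge r+2$. Equality holds throughout, so $T=K_{k+1}$. This is
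(2).

Now suppose $xy\in E(G)$. Then $(s-t)\eta_{r+1}(s,t)=s^{r+2}-t^{r+2}\in M$, so
$p,q\le r+2$. If $T$ is one block, then it is an odd cycle of length at least 5,
since $G$ is not complete. Its vertices have degree 4 in $G$, so $k\le3$, and we
may assume $h(x)=1$. But now $p=|T|>r+2$. Hence $T$ has a cutvertex, and so
$p=|N_T(x)|$ and $q=|N_T(y)|$. By symmetry, assume $q\ge3$. Theorem~D applies to
$G-x$ and its vertex $y$, and leaves two possibilities.

In the first, $T$ consists of two triangles joined by an edge, and $N_T(y)=Z$.
Since $p\le4$, also $N_T(x)=Z$. Let $v$ be a cutvertex of $T$, and let $u$ be
another vertex of its triangle. The weighting $w=\one_v-\one_u$ is admissible,
with $\|w\|=1$ and $H_w=(1-sz)(1-tz)$. So $st\in J_T$. But
$(s-t)st\notin(s^4,t^4)$, contradicting \eqref{eq:main}.

In the second, $T$ is a triangle with paths of lengths $\ell_1,\ell_2,\ell_3$
attached at its vertices, and $y$ is adjacent to the far ends of these paths. The
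$\ell_i$ have the same parity and are not all 0. So $r=1$ and $p\le3$. Every
vertex of $T$ outside the triangle has degree 2 in $G-x$, so it is adjacent to
$x$. Thus the lengths are $1,1,1$ or $2,0,0$. With lengths $2,0,0$, the set $Z$
supplies two more neighbors of $x$, giving $p\ge4$. So $T$ is the net, and (4)
holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
We use induction on $|X|$. Suppose $X=\{x\}$, so that $T$ is one block. If $x$ is
not joined to $T$, then $m(T)=1$, and Theorem~\ref{thm:one}(1) gives $d(x)=k+1$. A
nonneighbor of $x$ has degree at least 3 in $T$, so $T$ is complete and (1) holds.
If $x$ is joined to $T$, then $T$ is an odd cycle of length at least 5. So $k=2$
and $|T|-2\le m(T)=3$, which is (3). Lemma~\ref{lem:two} handles $|X|=2$.

Suppose $|X|\ge3$. For each $v\in X$, the graph $G-v$ is $k$-connected, its labels
sum to at most $k-1$, and at least two of them are positive. By induction, $G-v$
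is complete or has type (2) or (4). Choose $v\in X$ with $G-v$ not complete. Types
(2) and (4) have just two positive labels, so we can write $X=\{x,y,v\}$. If $T$
is the net, then all three deletions have type (4). The vertices of its triangle
then have degree 3 in $G$, which is impossible since $k\ge3$.

So $T$ is complete, $X$ is joined to $T$, and $G-v$ has type (2). In particular,
$xy\notin E(G)$ and $|T|=k-h(v)+1$. Since $x$ and $y$ have degree at least $k+1$,
both are adjacent to $v$, and $h(v)=1$. Thus $T=K_k$, $f(x)+f(y)=k+3$, and
$f(v)=k+1$. Write $s,t,\tau$ for $t_x,t_y,t_v$. By \eqref{eq:main} and
\eqref{eq:eta}, the ideal $M$ contains
\begin{align*}
(t-\tau)(s-\tau)\,\eta_k(s,t,\tau)
&=(t-\tau)\bigl(\eta_{k+1}(s,t)-\eta_{k+1}(t,\tau)\bigr)\\
&=(t-\tau)\,\eta_{k+1}(s,t)-t^{k+2}+\tau^{k+2}.
\end{align*}
Here the monomial $s^{f(x)-1}t^{f(y)-1}\tau$ has coefficient $-1$ and is not in
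$M$, a contradiction.
\end{proof}

\section{Choosability and Paintability}\label{sec:paint}

In this section we prove Theorem~\ref{thm:one}(2), and show that choosability is
hard with two labeled vertices. We begin with the lists.

\begin{lem}\label{lem:lists}
In the setting of Theorem~\ref{thm:one}, if $f(x)\le\sum_Tm^*(T)$, then $G$ is not
$f$-choosable.
\end{lem}
\begin{proof}
Choose disjoint sets $\Gamma_T$ of $m^*(T)$ colors, and take $L(x)$ inside their
union. For each Gallai tree $T$, we give lists so that no coloring of $x$ from
$\Gamma_T$ extends to $T$. If $m^*(T)=1$, give $T$ uncolorable lists as in
Theorem~A, using new colors, and add $\Gamma_T$ to the list of each neighbor of
$x$.

Otherwise $N_T(x)$ is alternating. So each vertex lies in at most one block with
$c_B>0$, and these blocks have $c_B=1$. A vertex in no such block has only zero
coefficients. A vertex in such a block either is adjacent to $x$ and lies in no
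block with $c_B<0$, or is not adjacent to $x$ and lies in exactly one, which has
$c_B=-1$. Give each block its own set $A_B$ of new colors, of size $r_B-m(T)+1$,
$r_B-1$, or $r_B$, according as $c_B$ is $1$, $-1$, or $0$. Let $L(v)$ be the
union of the sets $A_B$ with $v\in B$, together with $\Gamma_T$ if $v$ lies in a
block with $c_B=1$. Then $|L(v)|=d_G(v)$. If $x$ gets $\alpha\in\Gamma_T$, then
the remaining lists are as in Theorem~A, with $L_B$ equal to
$A_B\cup(\Gamma_T\setminus\{\alpha\})$, $A_B\cup\{\alpha\}$, or $A_B$,
respectively.
\end{proof}

Paintability~\cite{Schauz09} is defined recursively. The empty graph is
$f$-paintable. A nonempty graph $G$ is \emph{$f$-paintable} if $f\ge1$ and every
nonempty $S\subseteq V(G)$ has a \emph{winning reply}, meaning an independent set
$I\subseteq S$ such that $G-I$ is $(f-\one_S)$-paintable. (To the empty set we
reply with the empty set.) We use three standard facts. Increasing $f$ preserves
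paintability, a graph is paintable when its components are, and deleting a vertex
with $f(v)>d(v)$ does not affect paintability. The next lemma is routine; compare
the cutvertex lemma for orientations in \cite{CR}.

\begin{lem}\label{lem:glue}
Let $G$ be the union of graphs $G_1$ and $G_2$ that share only $x$. If each $G_i$
is $f_i$-paintable, then $G$ is $f$-paintable, where $f(x)=f_1(x)+f_2(x)-1$ and
$f=f_i$ on $G_i-x$.
\end{lem}
\begin{proof}
We use induction on $\sum f$. Given $S$, let $I_i$ be a winning reply to
$S\cap V(G_i)$ in $G_i$. If $x\notin S$ or $x\in I_1\cap I_2$, then $I_1\cup I_2$
wins. Otherwise, say $x\in S\setminus I_1$. Replace $I_2$ with a winning reply to
$S\cap V(G_2-x)$. Now $f_1(x)$ drops by 1 and $f_2(x)$ is unchanged, so again
$I_1\cup I_2$ wins.
\end{proof}

Let $T$ be a Gallai tree, let $S\subseteq V(T)$, and let $I$ be a maximal
independent subset of $S$. Each $u\notin I$ has at least $\one_S(u)$ neighbors in
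$I$. A component of $T-I$ is \emph{loose} if one of its vertices has more than
this. A \emph{greedy set toward $b$} is formed by ordering $V(T)$ so that $b$ is
last and every other vertex has a later neighbor, and then choosing $I\subseteq S$
greedily in this order. For such a set, every component of $T-I$ that avoids $b$
is loose. Indeed, its last vertex has a later neighbor in $I$, and also an earlier
one if it lies in $S$.

For a block $B$ and $v\in B$, we define a set $I(B,v)$. If $B$ is complete, it is
one vertex other than $v$. If $B$ is a cycle $vv_1\cdots v_{2\ell}$, it is
$\{v_1,v_3,\ldots,v_{2\ell-1}\}$. In both cases $v$ has one neighbor in $I(B,v)$,
and the component of $B-I(B,v)$ containing $v$ is a clique on $r_B$ vertices. Any
other component is a single vertex with two neighbors in $I(B,v)$. Finally, $S$ is
\emph{tiled} if it is the union of zero or more pairwise disjoint blocks.

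\begin{lem}\label{lem:tiled}
If $S$ is not tiled, then it has a maximal independent subset $I$ such that every
component of $T-I$ is loose.
\end{lem}
\begin{proof}
We use induction on the number of blocks. If $T=K_1$, take $I=S=V(T)$. Otherwise
let $B$ be an endblock, let $v$ be its cutvertex (any vertex, if $B=T$), and let
$T'=T-(B-v)$.

If $S$ avoids $B-v$, use the set $I$ given by induction for $T'$ and $S$. Either
$B-v$ joins the component of $v$, or $v\in I$ and $B-v$ is loose. If $S$ contains
$B$, then $S\setminus B$ is not tiled in $T'$, and we add $I(B,v)$ to the set
given by induction. In the remaining case, $B$ has an edge $ab$ with $a\in S$,
$a\ne v$, and $b\notin S$. Since $T-a$ is connected, there is a greedy set toward
$b$ whose order starts with $a$. The component of $b$ is also loose, because
$a\in I$.
\end{proof}

\begin{lem}\label{lem:paint}
Suppose $T=G-x$ is a Gallai tree and $N=N(x)$ is not alternating. Then $G$ is
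$f$-paintable, where $f(x)=2$ and $f(v)=d(v)$ for $v\ne x$.
\end{lem}
\begin{proof}
We use induction on $|T|$. If $N$ is not balanced, then we are done by
Theorem~\ref{thm:one}(1) and Theorem~B. So let $N$ have coefficients $c_B$. We
must reply to a nonempty set $S^+$; let $S=S^+\setminus\{x\}$. If we reply with a
maximal independent subset $I$ of $S$, then on $T-I$ the new value of $f$ is at
least $d_{G-I}$, with strict inequality somewhere in each loose component. So the
loose components can be deleted, one vertex at a time.

\emph{Case 1: $S$ is not tiled.} Reply with the set from Lemma~\ref{lem:tiled}.
After the deletions only $x$ remains, and its value is still positive.

\emph{Case 2: $S$ is tiled and $x\in S^+$.} We reply with $I\cup\{x\}$, where $I$
is a maximal independent subset of $S\setminus N$. On $T-I$, the new value of $f$
is $d_T-\one_{S\setminus N}+\one_{N\setminus S}$. If some $b$ lies in
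$N\setminus S$, take a greedy set toward $b$. Otherwise
$\one_N=\one_S-\one_{S\setminus N}$. Since $N$ is not alternating, $S\setminus N$
is not tiled, and we apply Lemma~\ref{lem:tiled} to it. Either way, every
component of $T-I$ can be deleted.

\emph{Case 3: $S$ is tiled and $x\notin S^+$.} Call the blocks in the tiling
\emph{marked}. Root $T$ at a vertex $a$, to be chosen below. Let $I$ be the union
of the sets $I(B,v)$, where $B$ is marked and $v$ is its top. This is a greedy set
toward $a$. To see this, take the blocks by decreasing distance from $a$, and list
the non-top vertices of each, starting with a neighbor of the top that is in $I$
if there is one, and following the cycle if the block is a cycle. The top of a
marked block is rejected, since it has an earlier neighbor in $I$. So no non-top
vertex of an unmarked block is chosen, and the choices in different marked blocks
do not interfere.

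Let $T'$ be the component of $T-I$ containing $a$, and let $N'=N\cap V(T')$. All
other components are loose, and $I\ne\emptyset$. So, by induction, it suffices to
choose $a$ so that $N'$ is not alternating in $T'$. If a block $B$ meets $T'$,
then $B\cap T'$ equals $B$ when $B$ is unmarked, and is a clique on $r_B$ vertices
when $B$ is marked. These intersections are the blocks of $T'$, except that a
marked $K_2$ leaves a single vertex. Also,
\[
\one_{N'}=\sum_Bc_B\one_{B\cap T'}.
\]
Call a marked $K_2$ \emph{active} if its coefficient is nonzero. If there is none,
choose $a$ with $\sum_{B\ni a}\max(c_B,0)\ge2$. Then $N'$ is balanced with the
same nonzero coefficients at $a$, so it is not alternating.

Otherwise, choose an active edge $e$ and an end $a$ of $e$ so that the component
of $T-e$ containing $a$ is as small as possible. This component contains $T'$ and
contains no active edge. So $\one_{N'}$ is $c_e\one_a$ plus a combination of
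blocks of $T'$. By the Weighting Lemma, $T'$ has a null weighting with $w(a)=1$.
Now $w(N')=c_e\ne0$, so $N'$ is not even balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(2)]
For each component $T$ of $G-x$, the subgraph induced by $V(T)\cup\{x\}$ is
paintable when $x$ has value $m^*(T)+1$. If $m^*(T)=m(T)$, this follows from part
(1) and Theorem~B; otherwise, it follows from Lemma~\ref{lem:paint}. By
Lemma~\ref{lem:glue}, $G$ is $f$-paintable whenever $f(x)>\sum_Tm^*(T)$. Theorem~B
and Lemma~\ref{lem:lists} give the other implications.
\end{proof}

With two labeled vertices, the Main Theorem still gives an efficient test for
being AT. Unless $\mathrm{P}=\mathrm{NP}$, there is no such test for choosability.

\begin{prop}
Deciding whether $(G,h)$ is choosable is coNP-hard, even when $G$ is 2-connected
and at most two vertices have positive labels.
\end{prop}
\begin{proof}
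Given integers $a_1,\ldots,a_{3q}$ in unary, with sum $pq$, it is NP-complete to
decide whether they can be split into $q$ groups, each with sum $p$~\cite{GJ}. By
doubling, assume each $a_i\ge2$. Take disjoint cliques $T_i=K_{a_i}$, with
distinct vertices $u_i,v_i\in T_i$. Add a vertex $x$ joined to every $T_i$, and a
vertex $y$ adjacent to every $v_i$. Let $f(x)=p$, $f(y)=q$, and $f=d$ elsewhere.

Fix lists of these sizes, and suppose that coloring $x$ with $\alpha$ and $y$ with
$\beta$ does not extend to $T_i$. By Theorem~A, we have $\alpha\in L(u_i)$ and
$L(v_i)\setminus L(u_i)=\{\beta\}$. So $T_i$ rules out at most $a_i$ choices of
$(\alpha,\beta)$, all with the same $\beta$. If all $pq$ choices are ruled out,
then grouping the $T_i$ by $\beta$ gives the required split.

Conversely, given a split, take disjoint lists for $x$ and $y$, and assign one
color $\beta\in L(y)$ to each group. Within a group, partition $L(x)$ into sets
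$A_i$ of size $a_i$. Give $A_i$ to every vertex of $T_i$, and also give $\beta$ to
$v_i$. Now every choice of $(\alpha,\beta)$ is ruled out.
\end{proof}

For one labeled vertex, paintability coincides with choosability. For two, it
differs from both choosability and being AT~\cite{CR}, and our methods do not
determine it.

\begin{question}
When at most two vertices have positive labels, can we decide in polynomial time
whether $(G,h)$ is paintable?
\end{question}

\end{document}
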